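\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}
\title{Exact local model for balanced homodyne tests of Bell's inequality on a delocalized single photon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that balanced homodyne detection of a single photon shared by two modes cannot violate any
Bell inequality. One local hidden-variable model reproduces the complete statistics for all phase
settings, at any efficiency up to unity, any splitting ratio, and any fixed local-oscillator strengths,
from photon counting to the quadrature limit. The tomographic Bell test of D'Angelo \emph{et al.}
[Phys. Rev. A 74, 052114 (2006)] therefore cannot be made loophole-free. The result answers a question
of Babichev, Appel, and Lvovsky, and removes the limit of 0.87 oscillator photons from the model of Das
\emph{et al.} We also show that four such photons, processed locally with beam splitters and homodyne
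detectors, suffice for an event-ready violation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bell's theorem \cite{bell} concerns the outcomes that an experiment records: a set of correlations is
nonlocal when no local hidden-variable (LHV) model can generate it. Entanglement is necessary for this,
but the answer also depends on the measurements. The distinction has been debated at length for a single
photon shared by two modes,
\begin{equation}\label{state}
|\Psi\rangle=\frac{1}{\sqrt2}\left(|1,0\rangle+|0,1\rangle\right).
\end{equation}
Tan, Walls, and Collett (TWC) proposed to reveal its nonlocality by mixing each mode with a local
oscillator (LO) on a balanced beam splitter, with the two LO phases as settings \cite{twc}. Santos
replied with a local model for their correlation functions, though not for the full statistics
\cite{santos}. Hardy \cite{hardy} and Banaszek and W\'odkiewicz \cite{bw} later obtained proper
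violations with modified schemes.

Experiments with strong LOs are attractive because quadratures can be measured very efficiently.
Babichev, Appel, and Lvovsky found a violation after discarding small quadrature values
\cite{babichev}. They asked whether the entire data set is nonlocal, and reported finding neither a
suitable inequality nor a local model. D'Angelo, Zavatta, Parigi, and Bellini \cite{dangelo}
reconstructed the state
\begin{equation}\label{lossy}
\hat\rho_\eta=\eta|\Psi\rangle\langle\Psi|+(1-\eta)|0,0\rangle\langle0,0|
\end{equation}
of two time bins, with $\eta=0.61$. After correction for loss, its Wigner function violated the
inequality of Ref.~\cite{bw}. They suggested that separating the modes and raising $\eta$ above $96\%$
could lead to a loophole-free test.

The known limitations on such tests are partial. The Wigner function is itself a local model for
quadratures, but only for $\eta\le1/2$. Binning the quadratures by sign gives a
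Clauser-Horne-Shimony-Holt (CHSH) value of at most $4\sqrt2/\pi<2$ \cite{morin}, and a numerical search
over other binnings found no CHSH violation with at most one photon per mode \cite{oudot}. Neither
statement covers more settings or more outcomes. The closest result is that of Das \emph{et al.}
\cite{das}. Adapting a model of Larsson \cite{larsson}, they reproduced all TWC photocounts for
Eq.~(\ref{state}) when both LOs have the same mean photon number $\mu<0.87$. They did not find a model
for arbitrary $\mu$, and conjectured that Larsson's approach cannot supply one.

Here we show that it can. After outlining the idea (Sect.~\ref{sec:idea}) and deriving the statistics
(Sect.~\ref{sec:setup}), we prove that an exact local model exists for every $\mu$, including the
quadrature limit, and for a family of states containing Eq.~(\ref{lossy})
(Sects.~\ref{ssec:model}--\ref{ssec:one}). We then draw the consequences for the tomographic test
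(Sect.~\ref{ssec:tomo}) and describe changes that restore a violation (Sect.~\ref{ssec:restore}).

\section{Local model for homodyne data: basic idea}\label{sec:idea}

We start from Larsson's rule \cite{larsson} (see also Ref.~\cite{gisin}). Two stations, with settings
$\theta_1$ and $\theta_2$, share a uniformly random angle $\lambda$ and compute the signs
$\sigma_i=\mathrm{sgn}\cos(\theta_i-\lambda)$. Station 2 always keeps its sign. Station 1 accepts its
own with probability $|\cos(\theta_1-\lambda)|$. Writing $t_+=\max(t,0)$, the probability of an accepted
run with signs $\sigma_1,\sigma_2$ is
\begin{multline}\label{accept}
\int_{\sigma_2\cos(\theta_2-\lambda)>0}\frac{d\lambda}{2\pi}\,[\sigma_1\cos(\theta_1-\lambda)]_+\\
=\frac{2}{\pi}\,\frac{1+\sigma_1\sigma_2\cos(\theta_1-\theta_2)}{4}.
\end{multline}
If station 1 tosses a fair coin whenever it rejects, each pair of signs occurs in a rejected run with
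probability
\begin{equation}\label{reject}
\frac12\left(\frac12-\frac1\pi\right)=\frac{2}{\pi}\,\frac{\kappa}{4},\qquad \kappa=\frac{\pi}{2}-1.
\end{equation}
A fringe of unit visibility can thus be produced locally, at the price of a phase-independent background
$\kappa$ times as large.

Quadrature data contain such a background. Write each outcome as a sign $\sigma_i$ times a magnitude
$r_i$, in units of the vacuum standard deviation. For the state of Eq.~(\ref{state}), the probability
density relative to the vacuum is
\[
\tfrac12(r_1-r_2)^2+r_1r_2\,[1+\sigma_1\sigma_2\cos(\theta_1-\theta_2)].
\]
The vacuum mean of $r_i$ is $\sqrt{2/\pi}$, so the fringe has weight $2/\pi$ and the background has
weight $1-2/\pi$. Their ratio is exactly $\kappa$.

This equality of total weights is not yet a model. Station 2 does not know when station 1 rejects, so
only station 1 can change its magnitude in those runs. The background must therefore suffice for each
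value of $r_2$ separately, and near $r_2=1$ it does not.

As in Ref.~\cite{das}, we shall exchange the roles of the stations at random and disguise rejections as
phase-independent events. There the roles are assigned by a fair coin, and a rejecting station reports
no photocounts at all, an event that is exponentially rare for a strong LO. We use the whole background
instead, and let the roles depend on the magnitudes. Most of the proof consists in showing that a
consistent assignment exists.

\section{Measurement setup}\label{sec:setup}

Each station shifts its mode $\hat a$ by a freely chosen phase $\theta$, mixes it on a 50-50 beam
splitter with a coherent LO of fixed mean photon number $\mu$, and counts $k$ and $l$ photons in the
outputs $\hat c$ and $\hat d$. A vacuum signal leaves both outputs in the coherent state of amplitude
$\gamma=\sqrt{\mu/2}$. We have
$\hat a^\dagger=e^{-i\theta}(\hat c^\dagger-\hat d^\dagger)/\sqrt2$ and
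$\langle k|\hat c^\dagger|\gamma\rangle=(k/\gamma)\langle k|\gamma\rangle$. A one-photon signal
therefore multiplies the vacuum amplitude of the event $(k,l)$ by $ze^{-i\theta}$, where
\begin{equation}
z=(k-l)/\sqrt\mu .
\end{equation}
For a vacuum signal, $n=k-l$ has the distribution
\begin{equation}\label{skellam}
p_n=e^{-\mu}I_{|n|}(\mu),
\end{equation}
with $I_n$ the modified Bessel function. We denote ideal quadrature detection by $\mu=\infty$. The
vacuum distribution of $z$ is then standard normal, and the amplitude ratio is again $ze^{-i\theta}$.

For a state $\sum_{j,j'=0}^1c_{jj'}|j,j'\rangle$, the joint density of the two records relative to the
vacuum is consequently
\begin{equation}\label{amp}
\big|c_{00}+c_{10}z_1e^{-i\theta_1}+c_{01}z_2e^{-i\theta_2}
+c_{11}z_1z_2e^{-i(\theta_1+\theta_2)}\big|^2 .
\end{equation}
It depends on the counts only through $z_1$ and $z_2$. It is enough to simulate these two numbers, since
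each station can then draw $(k,l)$ from the vacuum distribution conditioned on its own $z$.

Write $z_i=\sigma_ir_i$ with $r_i\ge0$, choosing $\sigma_i$ by a fair coin if $z_i=0$. Let $P_i$ be the
vacuum distribution of $r_i$. From now on, $\langle f\rangle$ is the average of $f$ over $P_1P_2$,
$\langle f\rangle_i$ is the average over $r_i$ alone, and $\langle f;S\rangle$ is the average of $f$
times the indicator of $S$. The second and fourth cumulants of Eq.~(\ref{skellam}) both equal $\mu$, so
\begin{equation}\label{moments}
\langle r^2\rangle=1,\qquad N\equiv\langle r^4\rangle=3+1/\mu .
\end{equation}

\section{Results}\label{sec:results}

Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\hat\rho$ be a two-mode state with at most one photon in each mode
that commutes with the total photon-number parity. Fix $\mu_1,\mu_2\in(0,\infty]$. Then there are a
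probability measure $w$, independent of the settings, and local response distributions $q_1,q_2$, such
that the complete records $o_1,o_2$ are distributed as
\[
\int w(d\Lambda)\,q_1(do_1|\theta_1,\Lambda)\,q_2(do_2|\theta_2,\Lambda)
\]
for all $\theta_1$ and $\theta_2$.}
\medskip

The theorem covers a photon split in any ratio, with arbitrary loss and dephasing in each arm. Detector
inefficiency, electronic noise, and binning act locally on the records, so they are covered too.

To prove it, note that $\hat\rho$ is a mixture of odd states $c_{10}|1,0\rangle+c_{01}|0,1\rangle$ and
even states $c_{00}|0,0\rangle+c_{11}|1,1\rangle$. Mixtures of local models are local, and so are
product states. We may therefore take a single odd or even state with both coefficients nonzero. We
absorb their relative phase into $\theta_1$, and in the even case relabel $\theta_2\to-\theta_2$. By
Eq.~(\ref{amp}), the distribution to be simulated is
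\begin{equation}\label{target}
\frac C4\Big\{D+r_1r_2\,[1+\sigma_1\sigma_2\cos(\theta_1-\theta_2)]\Big\}\,dP_1dP_2 .
\end{equation}
Here $C$ is twice the product of the moduli of the two coefficients. With $\tau$ their ratio, the
background is
\begin{equation}\label{D}
D=\begin{cases}
(\tau r_1-r_2)^2/2\tau&\text{(odd)},\\[2pt]
(\tau-r_1r_2)^2/2\tau&\text{(even)}.
\end{cases}
\end{equation}

\subsection{Construction of the model}\label{ssec:model}

Suppose that there are measurable functions $u(r_1,r_2)$ and $v(r_1,r_2)$, with values in $[0,1]$, for
which
\begin{equation}\label{alloc}
\begin{split}
\Delta_2(r_2)&\equiv\langle vD-\kappa u\,r_1r_2\rangle_1\ge0,\\
\Delta_1(r_1)&\equiv\langle(1-v)D-\kappa(1-u)\,r_1r_2\rangle_2\ge0
\end{split}
\end{equation}
almost everywhere. They divide the fringe and the background between the two assignments of roles. Their
existence is proved in the next two subsections. The hidden variable selects one of three branches.

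(i) The source draws $(r_1,r_2)$ with weight $\frac\pi2Cu\,r_1r_2\,dP_1dP_2$, a uniform angle $\lambda$,
and a spare magnitude $r_1^*$ with probability proportional to $v(r_1^*,r_2)D(r_1^*,r_2)\,dP_1(r_1^*)$.
The stations follow Larsson's rule. Station 2 always reports the magnitude $r_2$. Station 1 reports $r_1$
if it accepts, and $r_1^*$ if it rejects. By Eqs.~(\ref{accept}) and (\ref{reject}), this branch
contributes
\[
\chi_2vD+u\,r_1r_2\,[1+\sigma_1\sigma_2\cos(\theta_1-\theta_2)]
\]
to the braces in Eq.~(\ref{target}). The factor
$\chi_2(r_2)=\kappa\langle u\,r_1r_2\rangle_1/\langle vD\rangle_1$ is at most 1 by Eq.~(\ref{alloc}).
Values of $r_2$ for which its denominator vanishes have zero weight in this branch, and there we set
$\chi_2=0$.

(ii) The same is done with the stations exchanged and with $1-u$, $1-v$ in place of $u$, $v$. This gives
the rest of the fringe and a background $\chi_1(1-v)D$, with $0\le\chi_1(r_1)\le1$.

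(iii) The source draws $(r_1,r_2)$ with the nonnegative weight
$C[1-\chi_2v-\chi_1(1-v)]D\,dP_1dP_2$. The stations report these magnitudes with independent fair signs.

The three contributions add up to Eq.~(\ref{target}). Summing over outcomes shows that the weights total
one. They do not depend on the settings, and each station uses only its own phase, as the theorem
requires.

\subsection{Sharing the background}\label{ssec:share}

For measurable sets $S_1,S_2$ of magnitudes, let $a_i=\langle r_i;S_i\rangle$, and let $\Omega$ be the
event that $r_1\in S_1$ or $r_2\in S_2$. We shall prove that
\begin{equation}\label{hall}
\langle D;\Omega\rangle\ge\kappa\,a_1a_2\qquad\text{for all }S_1,S_2 .
\end{equation}

This implies Eq.~(\ref{alloc}) by the usual duality argument for supply and demand \cite{gale}. The
pairs $(u,v)$ form a convex, weak$^*$ compact subset of $L^\infty\times L^\infty$. Since $D$ and
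$r_1r_2$ are integrable, their images $(\Delta_1,\Delta_2)$ form a convex, weakly compact subset of
$L^1(P_1)\times L^1(P_2)$. Suppose this set missed the closed cone of nonnegative pairs. The Hahn-Banach
theorem would then give bounded functions $F_i(r_i)\ge0$ with
$\langle F_1\Delta_1+F_2\Delta_2\rangle<0$ for every $u,v$. Take $v=1-u$ to be the indicator of
$F_2>F_1$. The average becomes
\[
\big\langle D\max(F_1,F_2)-\kappa\,r_1r_2\min(F_1,F_2)\big\rangle .
\]
This is the integral over $s>0$ of $\langle D;\Omega\rangle-\kappa a_1a_2$ for the sets
$S_i=\{F_i>s\}$. It is nonnegative by Eq.~(\ref{hall}), a contradiction.

To prove Eq.~(\ref{hall}), introduce the constants
\[
m=\sqrt{2/\pi}=0.79788\ldots,\quad\epsilon=1-\kappa=0.42920\ldots
\]
and the function
\[
R(b_1,b_2)=m(b_1+b_2)-\epsilon\,b_1b_2 .
\]
On $[0,m]^2$ it increases in each argument, and $R(m,m)=1$. For each station, omitting its index and
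writing $S^c$ for the complement of $S$, define
\begin{gather*}
M=\langle r\rangle,\qquad\delta=m-M,\qquad b=a-\delta/2,\\
x=\langle1;S^c\rangle,\qquad y=\langle r^2;S^c\rangle .
\end{gather*}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
(1-x)(1-y)\ge a^2 .
\end{equation}
We need one further property of a single station, proved in Sect.~\ref{ssec:one}.

\medskip
\noindent\textbf{Lemma.} \emph{For every $\mu\in(0,\infty]$ one has $\delta\ge0$. If $\kappa a>1-M$, then
$0.354<b\le m$, both $x^2$ and $y^2$ are below $0.71$, and}
\begin{equation}\label{lemma}
(1-x^2)(1-y^2)\ge R(b,b)^2 .
\end{equation}

Suppose first that $\kappa a_1\le1-M_1$. For either form of $D\ge0$, Eq.~(\ref{cs}) gives
\begin{align*}
\langle D;\Omega\rangle&\ge\langle D;r_2\in S_2\rangle\\
&=\frac\tau2(1-x_2)+\frac{1-y_2}{2\tau}-M_1a_2\\
&\ge(1-M_1)a_2\ge\kappa a_1a_2 .
\end{align*}
The case $\kappa a_2\le1-M_2$ is analogous. We may thus assume that the lemma applies at both stations.

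Direct integration gives
\begin{multline}\label{direct}
\langle D;\Omega\rangle-\kappa a_1a_2\\
=\frac\tau2U+\frac{V}{2\tau}-(a_1M_2+a_2M_1-\epsilon a_1a_2),
\end{multline}
where $U=1-\xi_1\xi_2$ and $V=1-\zeta_1\zeta_2$. Here $(\xi_2,\zeta_2)=(x_2,y_2)$, while
$(\xi_1,\zeta_1)$ is $(y_1,x_1)$ in the odd case and $(x_1,y_1)$ in the even case. The expression in
parentheses equals
\begin{multline*}
R(b_1,b_2)+\delta_1\Big(\frac{m-\epsilon b_2}{2}-a_2\Big)\\
+\delta_2\Big(\frac{m-\epsilon b_1}{2}-a_1\Big)-\frac{\epsilon\delta_1\delta_2}{4}.
\end{multline*}
This is at most $R(b_1,b_2)$, because $(m-\epsilon b_i)/2<0.33<a_i$. It therefore suffices to show that
$\sqrt{UV}\ge R(b_1,b_2)$.

Put $t=\sqrt{V/U}$, $h=(t+1/t)/2$, and $L_{ij}=h-R(b_i,b_j)\ge0$. Since $U,V\in[0.29,1]$, we have
$h<1.2$, and hence
\[
L_{12}^2-L_{11}L_{22}=(m^2-\epsilon h)(b_1-b_2)^2\ge0 .
\]
The arithmetic-geometric mean inequality and Eq.~(\ref{lemma}) give
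\[
\frac t2\xi_i^2+\frac{\zeta_i^2}{2t}\le h-\sqrt{(1-\xi_i^2)(1-\zeta_i^2)}\le L_{ii}.
\]
By the Cauchy-Schwarz inequality,
\[
h-\sqrt{UV}=\frac t2\xi_1\xi_2+\frac{\zeta_1\zeta_2}{2t}\le\sqrt{L_{11}L_{22}}\le L_{12}.
\]
Thus $\sqrt{UV}\ge R(b_1,b_2)$, and Eq.~(\ref{hall}) follows.

\subsection{Estimates for one detector}\label{ssec:one}

It remains to prove the lemma, uniformly in the LO strength.

\emph{Mean magnitude.} For $\mu=\infty$ we have $M=m$, and we set $p_0=1/\mu=0$. For finite $\mu$, the
$p_n$ decrease with $|n|$, and the Bessel recurrences read
\begin{gather*}
2np_n=\mu(p_{n-1}-p_{n+1}),\\
p_0'=p_1-p_0,\qquad p_1'=p_0-p_1-p_1/\mu ,
\end{gather*}
where primes denote $d/d\mu$. They give $M=\sqrt\mu\,(p_0+p_1)$ and $M'=-p_0'/(2\sqrt\mu)\ge0$. We use
the known value \cite{bcv}
\[
\max_{\mu>0}\sqrt\mu\,e^{-\mu}I_0(\mu)=0.4688\ldots<\tfrac12 ,
\]
which implies $M'\ge-p_0p_0'$. As $\mu\to\infty$, $M\to m$ and $p_0\to0$. Integrating, and then using
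$M^2\le4\mu p_0^2$, we find
\begin{equation}\label{delta}
p_0^2\le2\delta,\qquad 1/\mu\le8\delta/M^2 .
\end{equation}
In particular, $\delta\ge0$.

Now assume $\kappa a>1-M$. Then $a>(1-m+\delta)/\kappa$, so $b>(1-m)/\kappa>0.354$. Also $b\le M\le m$.
Define
\[
\bar a=\langle r;S^c\rangle=M-a,\qquad d=m-b=\bar a+\tfrac32\delta .
\]
We have $0\le d<0.444$ and $R(b,b)=1-2m\kappa d-\epsilon d^2$. With coefficients rounded to four
decimals,
\begin{multline}\label{Rsq}
R(b,b)^2=1-1.8217d-0.0287d^2\\+0.7819d^3+0.1842d^4 .
\end{multline}

\emph{Separate bounds on $x$ and $y$.} The number $x^2$ is the probability that two independent
magnitudes both lie in $S^c$. We sum over the larger of the two and drop the restriction on the other.
For $j\ge1$ and $r=j/\sqrt\mu$,
\begin{multline*}
2\Pr(|n|<j)+\Pr(|n|=j)\\
=2\sum_{i=0}^{j-1}(p_i+p_{i+1})\le2Mr .
\end{multline*}
For $\mu=\infty$ the corresponding bound $2mr$ holds because the density of $r$ is at most $m$.
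Including the event that both magnitudes vanish, we obtain
\begin{equation}\label{xbound}
x^2\le p_0^2+2M\bar a\le2m\left(\bar a+\tfrac32\delta\right)=2md .
\end{equation}
This step holds for every set $S$, without the assumption on $a$.

Next, $a\bar a\le M^2/4$, so Eqs.~(\ref{moments}) and (\ref{delta}) give
\begin{equation}\label{Na}
N\bar a\le3\bar a+2\delta/a .
\end{equation}
By H\"older's inequality and $2/a<9$, we have $y^3\le N\bar a^2\le3d^2$. Since $9d<4$ and $4^{1/3}<2m$,
\begin{equation}\label{ybound}
y^2\le(9d)^{1/3}d\le2md .
\end{equation}
Both $x^2$ and $y^2$ are therefore below $0.71$. We prove Eq.~(\ref{lemma}) in three cases.

\emph{Case 1: $d\le0.14$.} Here we need a joint bound on $x$ and $y$. For $c\ge0$, let
$x_c=\Pr(r<c)$. Applying Eq.~(\ref{xbound}) with $\{r<c\}$ in place of $S^c$ gives
\[
\langle(c-r)_+\rangle\le cx_c-\frac{x_c^2}{2m}+\frac32\delta\le\frac m2c^2+\frac32\delta .
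\]
Choose $c=x/m$, and set $X=x^2/2m$ and $Y=\langle(r-c)_+;S^c\rangle$. Since
$\langle(c-r)_+;S^c\rangle=cx-\bar a+Y$, the last inequality yields
\begin{equation}\label{XY}
X+Y\le d .
\end{equation}
From $r^2\le cr+r(r-c)_+$ and the Cauchy-Schwarz inequality,
\[
y\le c\bar a+\sqrt{Y\langle r^3;S^c\rangle}.
\]
For the first term, $(c\bar a)^2\le2d^2X/m\le0.05X$. For the second, $\delta<0.094$ and $M>0.7$, so
Eq.~(\ref{delta}) gives $N<5$. Also $a>0.65$, so Eq.~(\ref{Na}) gives $N\bar a\le3d\le0.42$. H\"older's
inequality then gives $\langle r^3;S^c\rangle\le(N^2\bar a)^{1/3}<1.3$. Consequently
\[
y^2\le4(0.05X)+\tfrac43(1.3Y)\le0.2X+1.8Y .
\]
Adding $x^2\le1.6X$ and using Eq.~(\ref{XY}), we find $x^2+y^2\le1.8d$. On this range Eq.~(\ref{Rsq})
gives $R(b,b)^2\le1-1.8d$, which proves Eq.~(\ref{lemma}).

\emph{Case 2: $d\ge0.14$ and $\min(x,y)\le0.18$.} Equations (\ref{xbound}) and (\ref{ybound}) give
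\[
(1-x^2)(1-y^2)\ge0.9676\,(1-2md).
\]
The right side is linear in $d$ and Eq.~(\ref{Rsq}) is convex on $[0.14,0.444]$, so we need only compare
them at the endpoints. At $d=0.14$ the values are $0.751$ and $0.747$. At $d=0.444$ they are $0.282$ and
$0.261$.

\emph{Case 3: $d\ge0.14$ and $x,y\ge0.18$.} Let $g=(1-x)(1-y)$, so that $b^2\le g\le0.82^2$ by
Eq.~(\ref{cs}). The inequality $(x-0.18)(y-0.18)\ge0$ reads $2-x-y\le0.82+g/0.82$. Hence
\[
(1+x)(1+y)=4-2(2-x-y)+g\ge2.36-1.44g .
\]
Since $g(2.36-1.44g)$ increases on $[0,0.82^2]$,
\[
(1-x^2)(1-y^2)\ge b^2(2.36-1.44b^2).
\]
We must therefore check that $2.36-1.44b^2\ge(2m-\epsilon b)^2$ for $0.354\le b\le0.658$. The difference
is concave, so the endpoints again suffice. At $b=0.354$ the two sides are $2.180$ and $2.085$. At
$b=0.658$ they are $1.737$ and $1.725$.

This proves the lemma, and with it the theorem.

\subsection{Consequences for the tomographic test}\label{ssec:tomo}

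The test of Ref.~\cite{dangelo} evaluates
\[
\mathcal B=\frac{\pi^2}{4}\left[W(0,0)+W(\alpha,0)+W(0,\alpha)-W(\alpha,\alpha)\right]
\]
from the reconstructed Wigner function and compares $|\mathcal B|$ with 2. For $\eta=1$ and
$\mathcal J=|\alpha|^2$,
\[
\mathcal B=-1+(4\mathcal J-2)e^{-2\mathcal J}-(8\mathcal J-1)e^{-4\mathcal J},
\]
which is about $-2.18$ at $\mathcal J=0.1$. Our model has exactly the quadrature statistics of this
state. Tomography of its outputs therefore returns the same density matrix and the same $\mathcal B$,
with no correction for loss, no discarded run, and no communication between the stations. No
improvement in efficiency, spatial separation, or data analysis can turn these measurements into a
refutation of local realism.

There is no conflict with Ref.~\cite{bw}. The bound $|\mathcal B|\le2$ constrains local models of
displaced-parity measurements, and inferring their outcomes from quadratures presupposes the quantum
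description of the detectors. With that description the reconstruction remains a valid proof of
entanglement, and a valid prediction for a direct parity experiment.

\subsection{Restoring a violation}\label{ssec:restore}

The balance of the beam splitters cannot be dropped from the theorem. In the strongly unbalanced limit
used in Ref.~\cite{bw}, an on-off detector measures $2|\alpha\rangle\langle\alpha|-1$. Fix
$|\alpha|^2=1/2$ and vary only the phases. The correlation function for Eq.~(\ref{state}) is then
\[
(2e^{-1/2}-1)(e^{-1/2}-1)+\frac2e\cos(\theta_1-\theta_2),
\]
whose CHSH value reaches about $2.25$ in modulus. Efficiency thresholds for displacement schemes are
given in Ref.~\cite{wildfeuer}, and violations with setting-dependent LO strengths in Ref.~\cite{das2}.

The limit of one photon per mode cannot be raised to two either. Consider the even state
\begin{equation}\label{three}
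\left(2|0,0\rangle+\sqrt5\,|1,1\rangle+|2,2\rangle\right)/\sqrt{10},
\end{equation}
which belongs to the family studied by Munro \cite{munro}. The sign of a quadrature has squared matrix
elements $2/\pi$ between $|0\rangle$ and $|1\rangle$, $1/\pi$ between $|1\rangle$ and $|2\rangle$, and
zero between states of equal parity. The sign correlation is thus
$(\sqrt5/\pi)\cos(\theta_1+\theta_2)$, with CHSH value $2\sqrt{10}/\pi\approx2.013$.

Four copies of Eq.~(\ref{state}), for instance from successive pulses, can be converted into
Eq.~(\ref{three}) inside the two stations. Homodyne-heralded preparation of Bell-violating states from
single photons was proposed in Ref.~\cite{etesse}; here no light needs to pass between the stations once
the four photons are shared. We use two standard operations. An eight-port homodyne detector with outcome
zero projects a mode on the vacuum. Mixing two modes and finding zero for conjugate quadratures of the
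outputs projects them on $\sum_ne^{in\varphi}\langle n,n|$, with adjustable $\varphi$.

Let $A_j$ and $B_j$ create the $j$th photon at stations 1 and 2, so that two photons are described by
$(A_1+B_1)(A_2+B_2)$. Station 2 projects the mode of $B_1$ on the vacuum. Station 1 splits $A_1$ into
$A'\cos\beta+E\sin\beta$ and applies the two-mode projection to the modes of $E$ and $A_2$. What remains
is proportional to $A'B_2+\gamma_1$, where $\gamma_1=e^{i\varphi}\tan\beta$ is arbitrary. The other two
photons likewise give $A''B_4+\gamma_2$. Each station now mixes its two remaining modes on a balanced
beam splitter and projects one output on the vacuum. In terms of the surviving modes, the state is
\[
(AB/2+\gamma_1)(AB/2+\gamma_2)|0,0\rangle .
\]
Every quadratic polynomial in $AB$ factors in this way up to normalization, so Eq.~(\ref{three}) can be
obtained.

The conditional state depends continuously on the heralding outcomes. Small enough acceptance windows
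thus have positive probability and keep the CHSH value above 2. If acceptance is recorded before the
settings are chosen, the test is event-ready and needs no fair-sampling assumption. This is an existence
statement for ideal components: the violation is small, and we claim no tolerance to realistic loss.

\section{Discussions and conclusions}\label{sec:concl}

We have shown that the complete balanced-homodyne statistics of a photon shared by two modes are local,
for every efficiency, splitting ratio, and pair of fixed LO strengths. For the states used to describe
the experiments of Refs.~\cite{babichev,dangelo}, this answers in the negative both the question of
whether the undiscarded data are nonlocal and the question of whether better efficiency could make the
tomographic test loophole-free. It also extends the local description of the TWC experiment from
$\mu<0.87$ to all $\mu$, by the kind of model that Ref.~\cite{das} conjectured to be insufficient. For
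the ideal state and ideal quadrature detection, Eq.~(\ref{hall}) is an equality when $S_1$ and $S_2$
contain all magnitudes, so the construction uses up the entire background.

The theorem concerns two stations with one homodyne detector each. It makes no statement about several
detectors per station, more stations, or states with coherence between even and odd total photon number.
Such coherence is averaged away when the common LO phase is random and unrecorded, as in
Refs.~\cite{babichev,dangelo}, and every state with at most one photon per mode is then covered. We
leave open whether all these states remain local when that phase is controlled.

\begin{thebibliography}{99}

\bibitem{bell} J. S. Bell, Physics \textbf{1}, 195 (1964).

\bibitem{twc} S. M. Tan, D. F. Walls, and M. J. Collett, Phys. Rev. Lett. \textbf{66}, 252 (1991).

\bibitem{santos} E. Santos, Phys. Rev. Lett. \textbf{68}, 894 (1992).

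\bibitem{hardy} L. Hardy, Phys. Rev. Lett. \textbf{73}, 2279 (1994).

\bibitem{bw} K. Banaszek and K. W\'odkiewicz, Phys. Rev. Lett. \textbf{82}, 2009 (1999).

\bibitem{babichev} S. A. Babichev, J. Appel, and A. I. Lvovsky, Phys. Rev. Lett. \textbf{92}, 193601
(2004).

\bibitem{dangelo} M. D'Angelo, A. Zavatta, V. Parigi, and M. Bellini, Phys. Rev. A \textbf{74}, 052114
(2006).

\bibitem{morin} O. Morin \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 130401 (2013).

\bibitem{oudot} E. Oudot, G. Mass\'e, X. Valcarce, and A. Ac\'in, arXiv:2402.01530.

\bibitem{das} T. Das, M. Karczewski, A. Mandarino, M. Markiewicz, B. Woloncewicz, and M. \.Zukowski,
arXiv:2102.03254 and arXiv:2104.10703.

\bibitem{larsson} J.-\AA. Larsson, Phys. Lett. A \textbf{256}, 245 (1999).

\bibitem{gisin} N. Gisin and B. Gisin, Phys. Lett. A \textbf{260}, 323 (1999).

\bibitem{gale} D. Gale, Pacific J. Math. \textbf{7}, 1073 (1957); V. Strassen, Ann. Math. Statist.
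\textbf{36}, 423 (1965).

\bibitem{bcv} J.-B. Baillon, R. Cominetti, and J. Vaisman, \emph{A sharp uniform bound for the
distribution of sums of Bernoulli trials}, arXiv:0806.2350, Theorem 1.

\bibitem{wildfeuer} C. F. Wildfeuer, arXiv:2607.29012.

\bibitem{das2} T. Das, M. Karczewski, A. Mandarino, M. Markiewicz, B. Woloncewicz, and M. \.Zukowski,
arXiv:2102.06689.

\bibitem{munro} W. J. Munro, Phys. Rev. A \textbf{59}, 4197 (1999).

\bibitem{etesse} J. Etesse, R. Blandino, B. Kanseri, and R. Tualle-Brouri, arXiv:1304.2532.

\end{thebibliography}
\end{document}
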